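\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\R^2}}

\begin{document}
\title{A Sharp Existence Criterion for Ground States of Bose-Einstein Condensates at the Critical Rotational Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider planar Bose-Einstein condensates with interaction strength $a$ in a trap $A|x|^2+W(x)$ rotating at the critical velocity $2\sqrt A$, where $W(x)\to B$ at infinity. For a non-constant well $W\le B$, we prove that ground states exist for all $a$ above the collapse threshold if and only if $M=\int(B-W)$ is infinite. If $M<\infty$, they exist up to $a=M/2$ and disappear beyond a finite value $a_*$, which confirms an expectation of Guo, Luo and Peng. We bound $a_*$ with the optimal dependence on the depth of the well, and show that a ground state exists at $a_*$ exactly when $B-W$ has a finite second moment. We also prove that the couplings admitting a ground state need not form an interval, contrary to an earlier assertion: for a generic integrable well, they form a set with infinitely many connected components.
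\end{abstract}

\section{Introduction}

When a harmonically trapped Bose-Einstein condensate (BEC) rotates so fast that the centrifugal force cancels the trap, it can be held only by the remaining part of the potential. This paper asks how large a repulsive condensate a bounded potential well can hold in that situation.

The Gross-Pitaevskii energy of a planar BEC in a trap $V$ rotating at the velocity $\Omega$ is (cf. \cite{A})
\[
F_{\Omega,a}(u):=\inte\Big(|\nabla u|^2+V|u|^2+\frac a2|u|^4\Big)dx-\Omega\inte x^\perp\cdot\mathrm{Im}(\bar u\nabla u)\,dx,
\]
where $x^\perp=(-x_2,x_1)$, and $a>0$ corresponds to repulsion. We work with the traps
\begin{equation}\label{V}
V(x)=A|x|^2+W(x),\quad A>0,\quad W\in C(\R^2),\quad \lim_{|x|\to\infty}W(x)=B\in\R .
\end{equation}
A {\bf ground state} is a minimizer of
\[
e(\Omega,a):=\inf\big\{F_{\Omega,a}(u):u\in\h,\ \|u\|_2=1\big\},\quad \h:=\big\{u\in H^1(\R^2,\C):|x|u\in L^2\big\}.
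\]
Let $w\in H^1(\R^2)$ be the positive radial solution of $-\Delta w+w=w^3$ (cf. \cite{K}), and put $a^*:=\|w\|_2^2$ and $\Omega^*:=2\sqrt A$. For $0<\Omega<\Omega^*$ ground states exist precisely when $a>-a^*$, while for $\Omega>\Omega^*$ there are none, see \cite{GLY,LNR,S}. Our subject is the remaining case, that is, the set
\[
\I=\I(W):=\big\{a\in\R:\ e(\Omega^*,a)\ \hbox{has a minimizer}\big\}.
\]
For constant $W$ the answer is known.

\medskip
\noindent{\bf Theorem A.} (\cite[Theorem 1.1(ii)]{GLP}) {\em If $W\equiv B$, then $\I=(-a^*,0]$.}
\medskip

Related results at the critical velocity, all for purely harmonic traps with a focusing term, are contained in \cite{EL,Dinh,DNR,Gou}. To our knowledge, the only earlier treatment of wells $W<B$ is that of Guo, Luo and Peng \cite{GLP}. Their Theorem 1.2(ii) asserts that $\I$ is an interval with endpoints $-a^*$ and some $a_*\in(0,\infty]$. Their Corollary 1.3 asserts that $a_*=\infty$ if $B-W\ge c|x|^{-s}$ at infinity with $s<2$. They expect that $a_*<\infty$ for decay rates $s>2$, but leave this open, together with the existence at $a=a_*$.

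The repulsive part of these assertions has to be revisited. It is derived in \cite{GLP} from the claim that $e(\Omega^*,a)<2\sqrt A+B$ implies strict subadditivity. However, this inequality holds for {\em every} $a$ and every well (see the remark after Lemma \ref{relax}), and it does not prevent part of the mass from escaping. We use no result of \cite{GLP} other than Theorem A.

\subsection{Main results}

We write $t_\pm=\max\{\pm t,0\}$. When $(W-B)_+\in L^1(\R^2)$, we set
\[
M:=\inte(B-W)\,dx\in(-\infty,+\infty],\qquad \Lambda:=\log\big(2+A^{-1/2}\|W-B\|_\infty\big).
\]

\begin{thm}\label{thm1}
Suppose that $V$ satisfies \eqref{V}, $W\not\equiv B$ and $(W-B)_+\in L^1(\R^2)$. Then the following hold with a universal constant $C_0$.
\begin{enumerate}
\item[\rm(i).] If $M=+\infty$, then $\I=(-a^*,+\infty)$.
\item[\rm(ii).] If $M<+\infty$, then $\I\subset\big(-a^*,\,C_0\Lambda^2\|W-B\|_1\big]$. If also $M\ge0$, then $(-a^*,M/2]\subset\I$.
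\item[\rm(iii).] If $W\le B$ and $M<+\infty$, then $a_*:=\sup\I$ satisfies
\begin{equation}\label{two}
M/2<a_*\le C_0\Lambda^2M,
\end{equation}
and $a_*\in\I$ if and only if $\inte|x|^2(B-W)\,dx<\infty$.
\end{enumerate}
\end{thm}

In particular, both questions of \cite{GLP} are answered for all power rates, including $s=2$.

\begin{cor}
Suppose that \eqref{V} holds and $c\le(1+|x|)^s(B-W(x))\le C$ for some $s,c,C>0$. If $s\le2$, then $\I=(-a^*,+\infty)$. If $s>2$, then $a_*<\infty$, and $e(\Omega^*,a_*)$ has a minimizer if and only if $s>4$.
\end{cor}

The next theorem locates $a_*$ more precisely and shows that the factor $\Lambda^2$ in \eqref{two} is optimal.

\begin{thm}\label{thm2}
Suppose that $V$ satisfies \eqref{V}, $W\le B$ and $W\not\equiv B$.
\begin{enumerate}
\item[\rm(i).] If $e^{\sqrt A|x|^2}(B-W(x))$ is a nonincreasing function of $|x|$, then $\I=(-a^*,a_*]$. For $0<a\le a_*$ the ground state is, up to a constant phase, unique, radial and positive. If $W=B-ce^{-\sqrt A|x|^2}$, then $a_*=M$.
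\item[\rm(ii).] There are $c>0$ and wells as in {\rm(i)} with arbitrarily large $\Lambda$ such that $a_*\ge c\Lambda^2M$.
\item[\rm(iii).] Let $W=B-\lambda U$, where $U$ is fixed and $0\le U\le C(1+|x|)^{-s}$ with $s>2$. For each $\theta\in(0,1)$ and all large $\lambda$,
\[
\big(-a^*,(1-\theta)M\big]\subset\I\subset\big(-a^*,(1+\theta)M\big].
\]
\end{enumerate}
\end{thm}

One would like to conclude that $\I$ is always an interval. This is false. Let $\W$ be the set of nonpositive, continuous, integrable functions vanishing at infinity. It is a complete metric space for the norm $\|\cdot\|_1+\|\cdot\|_\infty$.

\begin{thm}\label{thm3}
Fix $A>0$ and $B\in\R$.
\begin{enumerate}
\item[\rm(i).] There is a smooth radial well $W<B$, with $B-W$ of Gaussian decay, for which $\I$ is not an interval.
\item[\rm(ii).] For all $W-B$ in a dense $G_\delta$ subset of $\W$, one has $W<B$ in $\R^2$, and $\I$ has infinitely many connected components.
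\end{enumerate}
\end{thm}

Thus \cite[Theorem 1.2(ii)]{GLP} fails for these wells, whatever value is given to $a_*$. We do not determine the best numerical constants in \eqref{two}, and we do not treat the case $(W-B)_+\notin L^1$.

We now describe the proofs. As is customary for atomic models \cite{BBL}, we relax the mass constraint to an inequality. Following an idea of Lions \cite{Lions}, we then use the second variation to exclude a zero Lagrange multiplier. Testing it on the Gaussians of the lowest Landau level gives the bound $M/2$.

The upper bound on $a_*$ is an analogue of an ionization bound \cite{Lieb} and is the main difficulty. At the threshold the multiplier lies in the essential spectrum, so the linear operator yields no decay. We use exponential weights as in \cite{Ag}, but we estimate the localization error through the inverse of a first order Cauchy-Riemann operator (compare \cite{Ch}). The error then becomes quartic and is absorbed by the interaction. The result is the pointwise bound $a|u|^2\le Ce^{-\kappa|\cdot|}*|W-B|$.

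Theorem \ref{thm3} comes from a thin ring-shaped well. There the optimal winding number jumps, as in the Little-Parks effect \cite{LP}, and the bound mass jumps with it. For electrons in a Coulomb potential, a gap in the set of bound particle numbers was found by a different mechanism in \cite{DLN}.

Section 2 contains the existence statements of Theorem \ref{thm1}, whose proof is completed in Section 3. Sections 4 and 5 give the proofs of Theorems \ref{thm2} and \ref{thm3}.

\section{Existence of minimizers for $e(\Omega^*,a)$}

The substitution $u(x)=A^{1/4}\tilde u(A^{1/4}x)$ replaces $A$ by $1$ and $W-B$ by $A^{-1/2}(W-B)(A^{-1/4}\cdot)$. It preserves $a$, $M$, $\Lambda$ and $\|W-B\|_1$. We therefore assume from now on that $A=1$, $B=0$ and $\Omega^*=2$. Integrals without a domain are over $\R^2$.

Put $z=x_1+ix_2$ and
\[
P:=\nabla-ix^\perp,\quad D:=2\partial_{\bar z}+z,\quad D^*=-2\partial_z+\bar z,\quad X:=\{u\in L^2:Pu\in L^2\}.
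\]
Recall from \cite{EL,LL} that $C_c^\infty$ is dense in $X$ and that $|\nabla|u||\le|Pu|$. We have $\h=\{u\in X:|x|u\in L^2\}$ and $D^*D=-P^2-2$. Hence $\|Pu\|_2^2=\|Du\|_2^2+2\|u\|_2^2$, and $F_{2,a}$ extends to $X$ as
\[
F_{2,a}(u)=2\|u\|_2^2+\int\Big(|Du|^2+W|u|^2+\frac a2|u|^4\Big).
\]
Since $W$ vanishes at infinity, $\int W|u|^2$ is weakly sequentially continuous on $X$. The magnetic translations $(\tau_yu)(x)=e^{iy^\perp\cdot x}u(x-y)$ commute with $P$, $D$ and $D^*$. The kernel $\mathcal L$ of $D$ in $X$ consists of the $L^2$ functions $f(z)e^{-|z|^2/2}$ with $f$ entire. It contains the orthonormal functions
\[
\phi_j:=(\pi j!)^{-1/2}z^je^{-|z|^2/2},\qquad j\ge0 .
\]

\begin{lem}\label{reg}
Let $a,\mu\in\R$, and let $u\in X$ solve $D^*Du+Wu+a|u|^2u=\mu u$. Then $u\in C^1(\R^2)$ and $u\to0$ at infinity. If $\mu<0$, then $u\in\h$.
\end{lem}

\noindent{\bf Proof.} Since $u\in L^p$ for all $p\in[2,\infty)$, elliptic regularity gives $u\in C^1$. Kato's inequality \cite[Theorem X.33]{RS} reads
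\begin{equation}\label{kato}
-\Delta|u|\le(2+\mu-W-a|u|^2)|u|.
\end{equation}
Thus $|u|\le(1-\Delta)^{-1}f$ for some $f\in L^2$, and $u\to0$ at infinity. If $\mu<0$, test the equation with $\chi^2u$, where $\chi=e^{\delta\min\{|x|,n\}}$ and $\delta=\sqrt{|\mu|/2}$. This gives
\[
\|D(\chi u)\|_2^2+\int\big(W+a|u|^2+|\mu|/2\big)\chi^2|u|^2\le0 .
\]
The bracket exceeds $|\mu|/4$ outside a ball, so letting $n\to\infty$ shows that $e^{\delta|x|}u\in L^2$. \qed

\medskip
For the repulsive case we introduce, for $0<m\le\infty$,
\[
\E(u):=\int\Big(|Du|^2+W|u|^2+\frac12|u|^4\Big),\qquad E(m):=\inf\{\E(u):u\in X,\ \|u\|_2^2\le m\}.
\]
Let $\M(m)$ be the set of minimizers of $E(m)$. We call $\|u\|_2^2$ the mass of $u$, and we add a subscript $W$ when several potentials occur.

\begin{lem}\label{relax}
Let $0<m<\infty$.
\begin{enumerate}
\item $\M(m)\neq\emptyset$ and $E(m)=m(e(2,m)-2)$. Moreover, $m\in\I$ if and only if $\M(m)\cap\h$ contains a function of mass $m$.
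\item Each $u\in\M(m)$ solves
\begin{equation}\label{EL}
D^*Du+Wu+|u|^2u=\mu u,\qquad\mu\le0,
\end{equation}
with $\mu=0$ if $\|u\|_2^2<m$. If $\mu<0$, then $m\in\I$.
\item If $m<m'\le\infty$ and $E(m)>E(m')$, then $\I\cap(m,m']\ne\emptyset$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} 1. On the ball $\|u\|_2^2\le m$ the functional $\E$ is coercive and weakly lower semicontinuous, so it has a minimizer. For $\|v\|_2=1$ we have $\E(\sqrt mv)=m(F_{2,m}(v)-2)$, which gives $E(m)\le m(e(2,m)-2)$. Conversely, let $u\in C_c^\infty$ with $t^2:=m-\|u\|_2^2\ge0$. Stirling's formula gives $\|\phi_j\|_\infty\to0$, so $\phi_j\to0$ in $L^4$ and weakly in $X$. Since $D\phi_j=0$, the mass of $u+t\phi_j\in\h$ tends to $m$ and its energy tends to $\E(u)$. The reverse inequality follows by density, and the criterion for $m\in\I$ is then immediate.

2. This is the multiplier rule for an inequality constraint, combined with Lemma \ref{reg}.

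3. We may assume $m'<\infty$. Choose $\nu>0$ with $\nu(m'-m)^2<E(m)-E(m')$, and let $u$ minimize $\E(u)+\nu(\|u\|_2^2-m)_+^2$ subject to $\|u\|_2^2\le m'$. The minimum is less than $E(m)$, so $m'':=\|u\|_2^2>m$. The penalty is nondecreasing in the mass, so $u\in\M(m'')$. Comparing $u$ with $tu$ as $t\nearrow1$ gives $\mu\le-2\nu(m''-m)<0$. Hence $m''\in\I$. \qed

\medskip
If $0\not\equiv W\le0$, then $\E(t\phi_0)<0$ for small $t>0$. Thus $e(2,a)<2$ for all $a>0$, and hence for all $a$, as claimed in the introduction.

\begin{lem}\label{second}
Suppose $W\not\equiv0$ and $W_+\in L^1$. If $u\in\M(m)$ has multiplier $\mu=0$, then
\begin{equation}\label{gauss}
\phi_0^2*(W+2|u|^2)\ge0\ \ \hbox{in}\ \R^2,\qquad\hbox{and}\qquad 2\|u\|_2^2>M .
\end{equation}
\end{lem}

\noindent{\bf Proof.} Since $\mu=0$, we have $\E(u+t\varphi)=\E(u)+t^2q(\varphi)+O(|t|^3)$, where
\[
q(\varphi):=\|D\varphi\|_2^2+\int(W+2|u|^2)|\varphi|^2+\mathrm{Re}\int\bar u^2\varphi^2 .
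\]
We claim that $q\ge0$ on $X$. This is clear if $\|u\|_2^2<m$. Otherwise, whenever $\mathrm{Re}\int\bar u\varphi\ne0$, the function $u+t\varphi$ is admissible for small $t$ of one sign. Such $\varphi$ are dense, and the claim follows.

The inequality $q(\tau_y\phi_0)+q(i\tau_y\phi_0)\ge0$ is the first statement of \eqref{gauss}. Integrating in $y$ gives $2\|u\|_2^2\ge M$. If equality holds, the convolution vanishes identically, and the Fourier transform gives $W+2|u|^2\equiv0$. In that case $q(\phi_0)=0$, so $\phi_0$ lies in the kernel of the nonnegative form $q$. This means that $\mathrm{Re}\int\bar u^2\phi_0\varphi=0$ for all $\varphi\in X$. Hence $u\equiv0$ and $W\equiv0$, a contradiction. \qed

\begin{prop}\label{exist}
Suppose $W\not\equiv0$ and $W_+\in L^1$. Then $\I\subset(-a^*,\infty)$. If $M\in[0,+\infty]$, then $\I$ contains every real $a$ with $-a^*<a\le M/2$.
\end{prop}

\noindent{\bf Proof.} We use the inequality $a^*\|v\|_4^4\le2\|\nabla v\|_2^2\|v\|_2^2$ on $H^1(\R^2)$. Its nonnegative optimizers are the multiples, translates and dilates of $w$, see \cite{We,K}.

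{\em Case 1: $a\le-a^*$.} As $\lambda\to\infty$, the normalized function $\tau_y(\lambda w(\lambda\cdot))/\sqrt{a^*}$ has energy $\lambda^2(1+a/a^*)+W(y)+o(1)$. Thus $e(2,a)=-\infty$ for $a<-a^*$, and $e(2,-a^*)\le\inf W$. If $u$ were a minimizer at $a=-a^*$, then $|u|$ would be an optimizer of the above inequality, hence positive, and $\int(W-\inf W)|u|^2=0$. This is impossible because $W$ is not constant.

{\em Case 2: $-a^*<a\le0$ and $M\ge0$.} Let $F^0$ and $e_0$ denote $F_{2,a}$ and $e(2,a)$ for the zero potential, so that $e_0\le F^0(\phi_0)\le2$. By Theorem A, $e_0$ has a minimizer $u_0\in\h$. The function $y\mapsto\int W|\tau_yu_0|^2$ has integral $-M\le0$, so $F_{2,a}(\tau_yu_0)\le e_0$ for some $y$. Hence either $\tau_yu_0$ is a ground state, or $e:=e(2,a)<e_0$.

Assume the latter. A minimizing sequence $u_n$ is bounded in $X$, and we may suppose that $u_n\to u$ weakly and a.e. Put $t=\|u\|_2^2$. Since $a\le0$, we have $F_{2,a}(v)\ge e\|v\|_2^2$ and $F^0(v)\ge e_0\|v\|_2^2$ whenever $\|v\|_2\le1$. The Brezis-Lieb lemma \cite[Theorem 1.9]{LL} gives
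\[
e=F_{2,a}(u)+\lim_{n\to\infty}F^0(u_n-u)\ge te+(1-t)e_0 .
\]
Therefore $t=1$ and $F_{2,a}(u)=e$. The multiplier of $u$ is $e-2+\frac a2\|u\|_4^4<0$, so $u\in\h$ by Lemma \ref{reg}.

{\em Case 3: $0<a\le M/2$.} By Lemma \ref{second}, every $u\in\M(a)$ has $\mu<0$. Lemma \ref{relax} then gives $a\in\I$. \qed

\section{Decay estimates and proof of Theorem \ref{thm1}}

In this section we bound the mass of every solution of \eqref{EL}. The letter $C$ denotes universal constants. We put $K:=\|W\|_\infty$, so that $\Lambda=\log(2+K)$. We begin with the weighted estimate.

\begin{lem}\label{weight}
There is a universal $\kappa\in(0,1)$ with the following property. Let $\mu\le0$, $R\in L^2$, and let $u\in X$ solve $D^*Du+Wu+|u|^2u=\mu u+R$. Then for every $y\in\R^2$, with $\eta(x):=e^{-\kappa|x-y|}$,
\begin{equation}\label{key}
\|\eta u\|_4^4\le C\Big\{\int\eta^4|W||u|^2+\Big(\int\eta^2|W|\Big)^2+\|\eta^3R\|_{4/3}^{4/3}\Big\}.
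\end{equation}
\end{lem}

\noindent{\bf Proof.} We first claim that, if $v$ and $D^*v$ belong to $L^2$, then
\begin{equation}\label{cauchy}
|v|\le G*|D^*v|\ \ \hbox{a.e.},\qquad G(x):=\frac{e^{-|x|^2/2}}{2\pi|x|}.
\end{equation}
For $v\in C_c^\infty$ put $h=e^{-|z|^2/2}v$. Then $\partial_zh=-\frac12e^{-|z|^2/2}D^*v$, and the Cauchy-Pompeiu formula $h(0)=-\frac1\pi\int\bar z^{-1}\partial_zh$ gives \eqref{cauchy} at the origin. Magnetic translations give it at every point. The general case follows by cutoff and mollification, since $G\in L^1$.

Now let $v=Du$ and $f=D^*v=(\mu-W-|u|^2)u+R\in L^2$. Write
\[
J=\|\eta u\|_4,\quad Y=\int\eta^4|W||u|^2,\quad Z=\int\eta^2|W|,\quad T=\|\eta^3R\|_{4/3}.
\]
We test the equation with $\eta^4u$ and drop the term $\int\eta^4|v|^2$. Since $|D(\eta^4u)-\eta^4v|\le4\kappa\eta^4|u|$, we obtain from \eqref{cauchy} that
\begin{equation}\label{test}
J^4+|\mu|\|\eta^2u\|_2^2\le Y+JT+4\kappa\int\eta^4|u|\,(G*|f|).
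\end{equation}
The kernel $\tilde G=e^{3|x|}G$ belongs to $L^1\cap L^{4/3}$. For $\kappa\le1$, $j\in\{2,3\}$ and $g\ge0$ we have $\eta^j(G*g)\le\tilde G*(\eta^jg)$. Use this with $j=2$ for the term $\mu u$ of $f$, and with $j=3$ for the other three terms. The inequalities of H\"older and Young give
\[
\int\eta^4|u|\,(G*|f|)\le\|\tilde G\|_1\big(J^4+|\mu|\|\eta^2u\|_2^2+JT\big)+\|\tilde G\|_{4/3}\,J\,\|\eta^3Wu\|_1,
\]
and $\|\eta^3Wu\|_1\le\sqrt{YZ}$. Fix $\kappa\in(0,1)$ with $8\kappa\|\tilde G\|_1\le1$. Then \eqref{test} yields $J^4\le C(Y+JT+J\sqrt{YZ})$. Hence $J^4\le C(Y+T^{4/3}+(YZ)^{2/3})$, and \eqref{key} follows from $(YZ)^{2/3}\le Y+Z^2$. \qed

\medskip
We next need a local bound of Keller-Osserman type (cf. \cite{Ke}).

\begin{lem}\label{local}
Let $u\in X$ solve \eqref{EL}. Then $|u|^2\le K+2$. If $0<r\le\frac12$ and $\Lambda\int_{B_r(x)}|W|\le\frac12$, then
\begin{equation}\label{KO}
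|u(x)|\le Cr^{-1/2}\|u\|_{L^4(B_{r/2}(x))}\le C_1/r,
\end{equation}
where $C_1\ge1$ is universal.
\end{lem}

\noindent{\bf Proof.} By \eqref{kato}, $-\Delta|u|+|u|^3\le Q|u|$ with $Q=2+|W|$. Testing with $(|u|-\sqrt{K+2})_+$ gives the first claim.

The Dirichlet Green function of $B_r(x)$ satisfies $\Gamma(\xi,\xi')\le-\frac1{2\pi}\log|\xi-\xi'|\le(2\pi|\xi-\xi'|)^{-1}$ and $\int\Gamma(\xi,\xi')d\xi'\le r^2/4$. Splitting the integral of $\Gamma|W|$ at $|\xi-\xi'|=(2+K)^{-2}$, we find
\[
\int_{B_r(x)}\Gamma(\xi,\xi')Q(\xi')\,d\xi'\le\frac{r^2}2+\frac K{(2+K)^2}+\frac\Lambda\pi\int_{B_r(x)}|W|\le\frac18+\frac18+\frac1{2\pi}<\frac12 .
\]
The Neumann series for $h=1+\Gamma(Qh)$ therefore gives a solution of $-\Delta h=Qh$ in $B_r(x)$ with $1\le h\le2$. The quotient $\psi=|u|/h$ satisfies
\[
-\mathrm{div}(h^2\nabla\psi)+h^4\psi^3\le0\quad\hbox{in}\ B_r(x).
\]
The local maximum estimate for subsolutions \cite[Theorem 8.17]{GT} gives the first inequality in \eqref{KO}. For the second, test with $\zeta^4\psi$, where $\zeta\in C_c^\infty(B_r(x))$ equals $1$ on $B_{r/2}(x)$ and $|\nabla\zeta|\le C/r$. We get $\int\zeta^4\psi^4\le C\int\zeta^2|\nabla\zeta|^2\psi^2$, and hence $\int\zeta^4\psi^4\le C\int|\nabla\zeta|^4\le Cr^{-2}$. \qed

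\begin{prop}\label{mass}
Every solution $u\in X$ of \eqref{EL} satisfies
\begin{equation}\label{point}
|u|^2\le C(K+2)\Lambda\ e^{-\kappa|\cdot|}*|W|\ \ \hbox{in}\ \R^2,\qquad\hbox{and}\qquad\|u\|_2^2\le C_0\Lambda^2\|W\|_1 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} {\em Step 1.} Fix $y\in\R^2$ and let $\eta=e^{-\kappa|\cdot-y|}$. We claim that
\begin{equation}\label{trunc}
\min\{|u(y)|^2,1\}\le C\Lambda\int\eta|W| .
\end{equation}
Together with $|u|^2\le K+2$, this gives the first estimate of \eqref{point}.

Let $d\in[0,\infty]$ be the distance from $y$ to the closed set $\{x:\Lambda\int_{B_{1/2}(x)}|W|\ge\frac12\}$. Integrating over the ball of radius $\frac12$ about a nearest point of this set, we see that
\begin{equation}\label{dist}
e^{-\kappa d}\le C\Lambda\int\eta|W| .
\end{equation}
This proves \eqref{trunc} if $d\le5$, so let $d>5$. At every point of $B_d(y)$, \eqref{KO} holds with $r=\frac12$. In particular $|u|\le C$ there.

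Take a cutoff $0\le\chi\le1$ with $\|\chi\|_{C^2}\le C$, equal to $1$ on $B_{d-3}(y)$ and to $0$ outside $B_{d-2}(y)$. (If $d=\infty$, take $\chi\equiv1$ and omit all terms involving $d$ below.) Then $\tilde u=\chi u$ solves the equation of Lemma \ref{weight} with
\[
R=-2\nabla\chi\cdot Pu-u\Delta\chi+(\chi^3-\chi)|u|^2u .
\]
Let $\zeta$ be a cutoff with $|\nabla\zeta|\le C$, equal to $1$ on $\{d-3\le|x-y|\le d-2\}$ and supported in $\{d-4\le|x-y|\le d-1\}$. The latter annulus is covered by $Cd$ balls on each of which $\int|W|\le1/(2\Lambda)\le1$. Testing \eqref{EL} with $\zeta^2u$ thus gives
\[
\int\zeta^2|Pu|^2\le C\int\big(|\nabla\zeta|^2+\zeta^2(2+|W|)\big)|u|^2\le Cd .
\]
Consequently $\|R\|_2^2\le Cd$, and $\|\eta^3R\|_{4/3}^{4/3}\le Cde^{-4\kappa d}\le Ce^{-2\kappa d}$.

Put $J=\|\eta\tilde u\|_4$ and $Z=\int\eta^2|W|$. By \eqref{KO} we have $\eta|\tilde u|\le CJ$ in $B_{d-4}(y)$, while $\eta|\tilde u|\le Ce^{-\kappa d}$ elsewhere. So \eqref{key} gives
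\[
J^4\le C\big\{Z(J^2+e^{-2\kappa d})+Z^2+e^{-2\kappa d}\big\}.
\]
Therefore $|u(y)|^2\le CJ^2\le C(Z+e^{-\kappa d})$, and \eqref{trunc} follows from \eqref{dist}.

{\em Step 2.} Let $t_0=2C_1$. Integrating \eqref{trunc} in $y$ gives $\int\min\{|u|^2,t_0^2\}\le C\Lambda\|W\|_1$. For $t\ge t_0$ put $r=C_1/t$. By Lemma \ref{local}, $|u(x)|>t$ implies $\Lambda\int_{B_r(x)}|W|>\frac12$. Chebyshev's inequality then gives
\[
|\{|u|>t\}|\le2\pi C_1^2\,t^{-2}\Lambda\|W\|_1 .
\]
This set is empty for $t\ge\sqrt{K+2}$. Hence
\[
\int(|u|^2-t_0^2)_+=\int_{t_0}^\infty2t\,|\{|u|>t\}|\,dt\le C\Lambda^2\|W\|_1,
\]
and the second estimate of \eqref{point} follows. \qed

\medskip
If $W\in L^1$, Proposition \ref{mass} shows that $E(m)$ is constant for $m>C_0\Lambda^2\|W\|_1$. For such $m$ we have $\M(\infty)=\M(m)\ne\emptyset$, and all its elements have $\mu=0$. We define the bounded set
\[
S(W):=\{\|u\|_2^2:u\in\M_W(\infty)\}.
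\]
The following compactness lemma is stated for two distant wells, as required in Section 5.

\begin{lem}\label{split}
Let $W_j^i\to W^i$ in $\W$ for $i=1,2$, let $|y_j|\to\infty$, and put $W_j=W_j^1+W_j^2(\cdot-y_j)$. Let $0<m\le\infty$ and $u_j\in\M_{W_j}(m)$. Then
\[
E_{W_j}(m)\to\min\big\{\E_{W^1}(v^1)+\E_{W^2}(v^2):\ v^1,v^2\in X,\ \|v^1\|_2^2+\|v^2\|_2^2\le m\big\},
\]
and along a subsequence $\|u_j\|_2^2\to\|v^1\|_2^2+\|v^2\|_2^2$ for some minimizing pair $(v^1,v^2)$.
\end{lem}

\noindent{\bf Proof.} The test functions $\varphi^1+\tau_{y_j}\varphi^2$ with $\varphi^i\in C_c^\infty$ show that $\limsup E_{W_j}(m)$ is at most the infimum on the right. By \eqref{point} and $\E_{W_j}(u_j)\le0$, the sequence $u_j$ is bounded in $X$. Along a subsequence, $u_j\rightharpoonup v^1$ and $\tau_{y_j}^{-1}u_j\rightharpoonup v^2$.

The functions $e^{-\kappa|\cdot|}*|W_j^i|$ converge in $L^1$. By \eqref{point}, the mass of $u_j$ outside $B_r(0)\cup B_r(y_j)$ therefore tends to $0$ as $r\to\infty$, uniformly in $j$. Rellich's theorem now gives $\|u_j\|_2^2\to\sum_i\|v^i\|_2^2$ and $\int W_j|u_j|^2\to\sum_i\int W^i|v^i|^2$. Lower semicontinuity of the other two terms on these balls gives $\liminf\E_{W_j}(u_j)\ge\sum_i\E_{W^i}(v^i)$. As this applies to every subsequence, the lemma follows. \qed

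\medskip
Taking $W_j^2\equiv0$, which forces $v^2=0$, we obtain:
\begin{equation}\label{usc}
\parbox{0.84\textwidth}{If $W_j\to W$ in $\W$ and $u_j\in\M_{W_j}(m)$, then $E_{W_j}(m)\to E_W(m)$, and a subsequence of $\|u_j\|_2^2$ tends to the mass of an element of $\M_W(m)$.}
\end{equation}
In particular, $S(W)$ is compact for $W\in\W$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.} Parts (i) and (ii) follow from Propositions \ref{exist} and \ref{mass} and Lemma \ref{relax}.

For (iii), let $m_-=\min S(W)$ and $m_+=\max S(W)$. By \eqref{gauss} and \eqref{point}, we have $M/2<m_-\le m_+\le C_0\Lambda^2M$, and every $u\in\M(\infty)$ satisfies
\[
\phi_0^2*|W|\le2\phi_0^2*|u|^2,\qquad|u|^2\le C(K+2)\Lambda\,e^{-\kappa|\cdot|}*|W| .
\]
Integrating against $|x|^2$ shows that $u\in\h$ if and only if $|x|^2W\in L^1$. Note also that $\M(m)\subset\M(\infty)$ for $m\ge m_-$.

If $|x|^2W\in L^1$, Lemma \ref{relax}(1) gives $\I\cap[m_-,\infty)=S(W)$, so $a_*=m_+\in\I$. Otherwise it gives $\I\cap[m_-,\infty)=\emptyset$. For every $m\in(0,m_-)$ we have $E(m)>E(m_-)$, so $\I$ meets $(m,m_-]$ by Lemma \ref{relax}(3). Thus $a_*=m_-\notin\I$. In both cases $a_*\in S(W)$, and \eqref{two} follows. \qed

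\section{Proof of Theorem \ref{thm2}}

\noindent{\bf Proof of (i).} Write $W=-e^{-r^2}\omega(r)$ with $r=|x|$, where $\omega\ge0$ is nonincreasing, and fix $m\in(0,\infty)$. On real radial functions,
\[
\E(u)=\int\Big(|\nabla u|^2+(r^2-2+W)u^2+\frac12u^4\Big).
\]
Its minimum over real radial $u\in\h$ of mass at most $m$ is negative and is attained at some $u\ge0$. This function solves \eqref{EL}, with $\mu=0$ if $\|u\|_2^2<m$, and it is positive by the strong maximum principle. We shall show that $u\in\M(m)$.

{\em Step 1.} We claim that $u'\le-ru$. Put $h=e^{r^2/2}u$ and $p=re^{-r^2}h'$. Then $p(0)=0$ and
\[
p'=re^{-2r^2}\big(h^2-\omega-\mu e^{r^2}\big)h .
\]
Suppose that $(r_1,r_2)$ is a maximal interval on which $p>0$. The bracket is strictly increasing on it. Since $p(r_1)=0$, the bracket must be positive throughout. So $p$ increases and $r_2=\infty$. Then $h'\ge ce^{r^2}/r$ for large $r$, which contradicts $u\to0$. Hence $h'\le0$, as claimed.

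{\em Step 2.} We claim that $H:=D^*D+W+u^2-\mu\ge0$. We use an integration by parts in the spirit of \cite{AJR}. For $\varphi\in C_c^\infty$ write $\varphi/u=\sum_\ell\psi_\ell(r)e^{i\ell\theta}$. Since $Hu=0$,
\[
\langle\varphi,H\varphi\rangle=2\pi\sum_\ell\int_0^\infty u^2\Big(|\psi_\ell'|^2+\frac{\ell^2}{r^2}|\psi_\ell|^2-2\ell|\psi_\ell|^2\Big)r\,dr .
\]
The terms with $\ell\le0$ are nonnegative. For $\ell\ge1$ we have $\psi_\ell(0)=0$ and $|\psi_\ell'|^2+\ell^2r^{-2}|\psi_\ell|^2\ge\ell(|\psi_\ell|^2)'/r$. The $\ell$-th integral is therefore at least $2\ell\int_0^\infty u(-u'-ru)|\psi_\ell|^2dr$, which is nonnegative by Step 1.

{\em Step 3.} We conclude by convexity in the density (cf. \cite{S}). For $\varphi\in X$ of mass at most $m$,
\[
\E(\varphi)-\E(u)=\langle\varphi,H\varphi\rangle+\mu\big(\|\varphi\|_2^2-\|u\|_2^2\big)+\frac12\int(|\varphi|^2-u^2)^2,
\]
and all three terms are nonnegative. Thus $u\in\M(m)$, and every $\varphi\in\M(m)$ has modulus $u$. By Lemma \ref{reg}, $\varphi=ue^{i\vartheta}$ with $\vartheta\in C^1(\R^2)$. Since $x^\perp\cdot\nabla\vartheta$ has mean zero on circles about the origin, $0=\E(\varphi)-\E(u)=\int u^2|\nabla\vartheta|^2$. So $\vartheta$ is constant.

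If $\|u\|_2^2<m$, then $\mu=0$ and the same argument applies to all $\varphi\in X$. In this case $S(W)=\{\|u\|_2^2\}$, so $a_*=\|u\|_2^2<m$. Therefore $\|u\|_2^2=m$ whenever $m\le a_*$. Together with Theorem \ref{thm1}, this gives $\I=(-a^*,a_*]$ and the uniqueness.

Finally, $\E(\varphi)=\|D\varphi\|_2^2+\frac12\int(|\varphi|^2+W)^2-\frac12\int W^2$. For $W=-ce^{-r^2}$ the minimizers thus have $|\varphi|^2=-W$, and $a_*=M$. \qed

\medskip
\noindent{\bf Proof of (ii).} For $N\ge2$ let $r_0=e^{-2N}$ and
\[
W=-\frac8{Nr_0^2}\,e^{-r^2}\min\{1,(2-r/r_0)_+\}.
\]
Then $M\le32\pi/N$ and $N\le\Lambda\le5N$. By the proof of (i), $a_*=\|u\|_2^2$ for a positive radial solution $u$ of
\begin{equation}\label{rad}
-\Delta u+(r^2-2+W)u+u^3=0 .
\end{equation}
Fix $\rho\in[e^{-N},1]$ and define on $B_\rho(0)$
\[
\psi(r):=\frac r\rho-1+\begin{cases}\log(\rho/r),&r_0\le r\le\rho,\\ \log(\rho/r_0)+\frac12(1-r^2/r_0^2),&r\le r_0.\end{cases}
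\]
We have $\psi(\rho)=0$ and $0\le\psi\le\log(\rho/r)$, so $\psi^3\le2\rho/r$. On $B_{r_0}(0)$ we have $\psi\ge N/2$ and $|W|\ge4/(Nr_0^2)$. Hence $v=\psi/(2\rho)$ satisfies weakly
\[
2\rho(-\Delta v+v^3)=\frac2{r_0^2}1_{\{r<r_0\}}-\frac1{\rho r}+\frac{\psi^3}{4\rho^2}\le|W|\psi .
\]
Since $r^2-2<0$ in $B_\rho(0)$, the function $v$ is a subsolution of \eqref{rad} there.

We claim that $v\le u$. If $t:=\max v/u>1$, then $tu$ is a supersolution which touches $v$ from above at an interior point and exceeds it on the boundary. This contradicts the strong maximum principle. Thus $u(\rho/2)\ge(\log2-\frac12)/(2\rho)$ for all $\rho\in[e^{-N},1]$. Integrating gives $a_*\ge c'N\ge c\Lambda^2M$. \qed

\medskip
\noindent{\bf Proof of (iii).} We claim that, if $\lambda\to\infty$ and $u_\lambda\in\M(m_\lambda)$ has multiplier $0$, then $\lambda^{-1}\|u_\lambda\|_2^2\to\int U$. This suffices. Indeed $a_*\in S(W)$, and if $0<m\notin\I$, then the elements of $\M(m)$ have multiplier $0$ and mass at most $m$.

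Apply \eqref{key} with $R=0$ and $\int\eta^4|W||u|^2\le\|\eta^2W\|_2\|\eta u\|_4^2$. This gives $\|\eta u_\lambda\|_4^2\le C(\|\eta^2W\|_2+\|\eta^2W\|_1)$. So $\rho_\lambda=|u_\lambda|^2/\lambda$ satisfies
\[
\|\rho_\lambda\|_{L^2(B_1(y))}\le C(U)(1+|y|)^{-s}\quad\hbox{for all}\ y\in\R^2 .
\]
Along a subsequence, therefore, $\rho_\lambda\rightharpoonup\rho$ in $L^2$ and $\int\rho_\lambda\to t:=\int\rho$. By Lemma \ref{second}, $t\ge\frac12\int U>0$.

Put $\mathcal T(\sigma)=\int(\frac12\sigma^2-U\sigma)$. Comparing $u_\lambda$ with $\sqrt\lambda\varphi$, where $\varphi\in C_c^\infty$ and $\|\varphi\|_2^2<t$, we obtain by density
\[
\limsup_{\lambda\to\infty}\big[\lambda^{-2}\|Du_\lambda\|_2^2+\mathcal T(\rho_\lambda)\big]\le\inf_{\sigma\ge0,\ \int\sigma\le t}\mathcal T(\sigma)\le\mathcal T(\rho)\le\liminf_{\lambda\to\infty}\mathcal T(\rho_\lambda).
\]
Hence $\lambda^{-2}\|Du_\lambda\|_2^2\to0$, $\rho_\lambda\to\rho$ in $L^2$, and $\rho$ attains the infimum. The last fact means that $\rho=(U-\nu)_+$ for some $\nu\ge0$. Testing \eqref{EL} with $u_\lambda$ and passing to the limit gives $0=\int\rho(\rho-U)=-\nu t$. Thus $\nu=0$ and $t=\int U$, which proves the claim. \qed

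\section{Proof of Theorem \ref{thm3}}

We first construct small wells for which $S(W)$ is not an interval. Let $\sigma_s(u)$ be the mean of $|u|^2$ over the circle $|x|^2=s$. Fix
\[
k=200,\quad N=2k+1,\quad s_-=\tfrac12N,\quad s_0=\tfrac12\sqrt{N(N+1)},\quad s_+=\tfrac12(N+1).
\]

\begin{lem}\label{ring}
Consider the quotient $\sigma_s(u)/\|u\|_4^2$ on $\mathcal L\setminus\{0\}$.
\begin{enumerate}
\item For $s=s_-$, $\phi_k$ is a maximizer and $\phi_{k+1}$ is not. For $s=s_+$, the reverse holds.
\item For $s=s_0$, the maximizers are exactly the multiples of $\phi_k$ and the multiples of $\phi_{k+1}$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Denote by $\langle\cdot\rangle$ the mean over $\theta\in[0,2\pi]$. For $u=fe^{-|z|^2/2}\in\mathcal L$ put $p(\theta)=u(\sqrt se^{i\theta})^2=\sum_{n\ge0}p_ne^{in\theta}$. Expanding $f^2$ in powers of $z$, we get
\[
\sigma_s(u)=\langle|p|\rangle,\qquad\|u\|_4^4=\sum_{n\ge0}\beta_n|p_n|^2,\qquad\beta_n:=\frac\pi2e^{2s}\frac{n!}{(2s)^n}.
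\]
The quotient is thus at most $(\min_n\beta_n)^{-1/2}$. It equals $\beta_{N-1}^{-1/2}$ at $\phi_k$ and $\beta_{N+1}^{-1/2}$ at $\phi_{k+1}$.

1. We have $\beta_{n+1}/\beta_n=(n+1)/(2s)$. So $\beta_n$ is minimal exactly at $n=N-1,N$ if $s=s_-$, and exactly at $n=N,N+1$ if $s=s_+$. This proves the first part.

2. For $s=s_0$ the minimum is at $n=N$, and $\beta_{N\pm1}=(1+\delta)\beta_N$ with $\delta=\sqrt{1+1/N}-1<1/800$. For $n\ge1$,
\[
\beta_{n+1}-2\beta_n+\beta_{n-1}=\beta_n\Big(\frac{n+1}{2s_0}+\frac{2s_0}n-2\Big)\ge2\delta\beta_N,
\]
because the bracket is convex in $n$ and equals $2\delta$ at both $n=N$ and $n=N+1$. Hence $\beta_n\ge\beta_N(1+\delta(n-N)^2)$ for all $n\ge0$. In terms of $\Phi=e^{-iN\theta}p$, this gives
\[
\|u\|_4^4\ge\beta_N\big\langle|\Phi|^2+\delta|\Phi'|^2\big\rangle .
\]
Suppose that the quotient at $u$ is at least $\beta_{N\pm1}^{-1/2}$, and normalize $u$ so that $\rho=|\Phi|$ has mean $1$. With $\Theta=\langle(\rho-1)^2\rangle$ we obtain
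\begin{equation}\label{var}
\Theta+\delta\langle|\Phi'|^2\rangle\le\delta .
\end{equation}
Since $\rho-1$ vanishes somewhere on the circle,
\[
\max(\rho-1)^2\le\int_0^{2\pi}|\rho-1||\rho'|\,d\theta\le2\pi\sqrt\delta<\frac14 .
\]
So $\rho\ge\frac12$, and we can write $\Phi=\rho e^{i\vartheta}$. As $p$ is a square and $N$ is odd, the winding number $\langle\vartheta'\rangle$ is odd. Therefore $1\le\langle\rho^2\vartheta'^2\rangle\langle\rho^{-2}\rangle$.

The identity $\rho^{-2}=3-2\rho+(\rho-1)^2(2\rho+1)\rho^{-2}$ gives $\langle\rho^{-2}\rangle\le1+8\Theta$, and hence $\langle|\Phi'|^2\rangle\ge1-8\Theta$. Now \eqref{var} yields $(1-8\delta)\Theta\le0$. Thus $\rho\equiv1$ and $\langle\vartheta'^2\rangle\le1$, which forces $\vartheta'\equiv\pm1$. So $f^2$ is a multiple of $z^{N\pm1}$, as required. \qed

\begin{prop}\label{jump}
There are radial $W\in\W\cap C_c^\infty$ of arbitrarily small norm such that, for some $\alpha_1<\alpha_2$,
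\begin{equation}\label{hole}
\min S(W)<\alpha_1<\alpha_2<\max S(W),\qquad S(W)\cap[\alpha_1,\alpha_2]=\emptyset .
\end{equation}
\end{prop}

\noindent{\bf Proof.} {\em Step 1.} For $|t|\le1$ let $\nu_t=\sigma_{s_0}+t_-\sigma_{s_-}+t_+\sigma_{s_+}$ and
\[
\mathcal G_t(v)=\tfrac12\|v\|_4^4-\nu_t(v),\qquad v\in\mathcal L .
\]
The minimum of $\mathcal G_t$ over the multiples of $v\neq0$ is $-\nu_t(v)^2/(2\|v\|_4^4)$. By Lemma \ref{ring}, the minimizers of $\mathcal G_t$ are therefore multiples of $\phi_k$ if $t<0$, of $\phi_{k+1}$ if $t>0$, and of either one if $t=0$. Their masses are $m_j(t)=\nu_t(\phi_j)/\|\phi_j\|_4^4$, with $j=k$ or $k+1$ accordingly.

Since $m_j(0)=1/(\beta_{2j}\sigma_{s_0}(\phi_j))$, we have $m_{k+1}(0)/m_k(0)=(k+1)/s_0>1$. We can thus fix $t_1\in(0,1]$ and $b_1<b_2$ such that
\[
m_k(t)<b_1<b_2<m_{k+1}(t)\quad\hbox{for}\ |t|\le t_1 .
\]

{\em Step 2.} The form $\nu_t(v)$ is the integral of $|v|^2$ against a radial measure of total mass at most $2$. Let $U_{t,\eps}$ be the convolution of this measure with a nonnegative radial mollifier of radius $\eps^{1/4}$, and put $W_{t,\eps}=-\eps U_{t,\eps}$. Then $W_{t,\eps}\in\W$ depends continuously on $t$ and has norm $O(\eps^{1/2})$.

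Let $\eps\to0$ and $t_\eps\to t$ along a sequence, and let $\sqrt\eps v_\eps\in\M_{W_{t_\eps,\eps}}(\infty)$. Then $v_\eps$ minimizes
\[
\eps^{-1}\|Dv\|_2^2+\frac12\|v\|_4^4-\int U_{t_\eps,\eps}|v|^2
\]
on $X$. By \eqref{point}, $|v_\eps|^2\le Ce^{-\kappa|x|}$ uniformly in $\eps$. Comparison with $0$ then gives $\|Dv_\eps\|_2^2\le C\eps$. By \eqref{EL} and interior elliptic estimates, a subsequence converges locally uniformly, and hence in $L^2\cap L^4$, to some $v\in\mathcal L$. Comparing $v_\eps$ with any fixed element of $\mathcal L$ shows that $v$ minimizes $\mathcal G_t$.

It follows from Step 1 that, for all small $\eps$, the set $S(W_{t,\eps})$ avoids $[\alpha_1,\alpha_2]:=[\eps b_1,\eps b_2]$ whenever $|t|\le t_1$. Moreover, it lies below this interval for $t=-t_1$ and above it for $t=t_1$.

{\em Step 3.} Fix such an $\eps$. The two sets
\[
\{t\in[-t_1,t_1]:\min S(W_{t,\eps})\le\alpha_1\},\qquad\{t\in[-t_1,t_1]:\max S(W_{t,\eps})\ge\alpha_2\}
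\]
are nonempty and cover $[-t_1,t_1]$. They are closed by \eqref{usc}. So they have a common point $t$, and $W_{t,\eps}$ satisfies \eqref{hole}. \qed

\medskip
The next lemma says that deepening a well slightly selects its heaviest minimizers.

\begin{lem}\label{select}
Let $W\in\W$ and $b<\max S(W)$. There is a Gaussian $\chi=e^{-\gamma|x|^2}$, $\gamma>0$, such that $\min S(W-t\chi)>b$ for all $t>0$.
\end{lem}

\noindent{\bf Proof.} Choose $u\in\M_W(\infty)$ and $\gamma>0$ with $\int\chi|u|^2>b$. If $u_t\in\M_{W-t\chi}(\infty)$, then $\E_{W-t\chi}(u_t)\le\E_{W-t\chi}(u)$ and $\E_W(u_t)\ge\E_W(u)$. Subtracting gives $\|u_t\|_2^2\ge\int\chi|u_t|^2\ge\int\chi|u|^2>b$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.} Call $m\in(0,\infty)$ a {\em gap} of $W\in\W$ if every element of $\M_W(m)$ has mass less than $m$. A gap does not belong to $\I(W)$. By \eqref{usc}, the set of wells having a given gap is open in $\W$.

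(i). Let $W$ be as in Proposition \ref{jump}. Since $\alpha_2>\min S(W)$ and $\alpha_2\notin S(W)$, the number $\alpha_2$ is a gap of $W$. Take $\chi$ from Lemma \ref{select} with $b=\alpha_2$. For small $t>0$, $\alpha_2$ is still a gap of the negative well $W-t\chi$. On the other hand, this well has $0\in\I$ and $a_*\ge\min S(W-t\chi)>\alpha_2$. So $\I(W-t\chi)$ is not an interval.

(ii). Put $\mathcal O_0=\W$. For $n\ge1$, let $\mathcal O_n$ be the set of $W\in\W$ having gaps $m_1,\dots,m_n$ with
\begin{equation}\label{chain}
E_W(m_1)>E_W(m_2)>\dots>E_W(m_n)>E_W(\infty).
\end{equation}
These gaps necessarily increase. By Lemma \ref{relax}(3), $\I(W)$ meets each interval $(m_i,m_{i+1})$ and also $(m_n,\infty)$, so it has at least $n$ components. Each $\mathcal O_n$ is open by \eqref{usc}. The sets $\{W\in\W:W<0\ \hbox{on}\ \overline{B_n(0)}\}$ are open and dense. By Baire's theorem and induction, it remains to show that every $W^0\in\mathcal O_n$ is a limit of elements of $\mathcal O_{n+1}$.

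Let $\varrho>0$ be small. If $n\ge1$, we may assume that all $W\in\W$ within distance $3\varrho$ of $W^0$ have the same gaps $m_1,\dots,m_n$, satisfy \eqref{chain}, and have $E_W(m_n)-E_W(\infty)\ge c_0$ for some $c_0>0$. Choose $W^2$ of norm less than $\varrho$ satisfying \eqref{hole}. Put
\[
b=\max S(W^0)-\tfrac12(\alpha_2-\alpha_1),\qquad m=b+\alpha_2 .
\]
By Lemma \ref{select} and \eqref{usc}, there is $W^1\in\W$ within distance $\varrho$ of $W^0$ such that $S(W^1)\subset(b,b+\alpha_2-\alpha_1)$. Then $m-S(W^1)\subset(\alpha_1,\alpha_2)$, and so
\begin{equation}\label{sum}
\min S(W^1)+\min S(W^2)<m,\qquad m\notin S(W^1)+S(W^2).
\end{equation}

Apply Lemma \ref{select} to $W^2$ and $\alpha_2$. This gives $W_j^2\to W^2$ in $\W$ with $\min S(W_j^2)>\alpha_2$, and hence $\min S(W^1)+\min S(W_j^2)>m$. For each fixed $j$, apply Lemma \ref{split} without mass constraint. It allows us to choose $|y_j|\ge j$ so large that $W_j=W^1+W_j^2(\cdot-y_j)$ satisfies $\min S(W_j)>m$. Thus
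\[
E_{W_j}(m)>E_{W_j}(\infty).
\]
Now let $j\to\infty$ and apply Lemma \ref{split} with the constraints $m$ and $\infty$. By the inequality in \eqref{sum}, both limit problems have the value $E_{W^1}(\infty)+E_{W^2}(\infty)$. Their minimizing pairs therefore have total mass in $S(W^1)+S(W^2)$, a set which does not contain $m$. Hence $m$ is a gap of $W_j$ for large $j$, and $E_{W_j}(m)-E_{W_j}(\infty)\to0$.

For large $j$, $W_j$ lies within distance $3\varrho$ of $W^0$, and $E_{W_j}(m_n)>E_{W_j}(m)$ if $n\ge1$. So $W_j\in\mathcal O_{n+1}$, with $m_{n+1}=m$. Since $\varrho$ was arbitrarily small, the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{A} A. Aftalion, Vortices in Bose-Einstein Condensates, Birkh\"auser, Boston, 2006.

\bibitem{AJR} A. Aftalion, R. L. Jerrard and J. Royo-Letelier, {\em Non-existence of vortices in the small density region of a condensate}, J. Funct. Anal. {\bf 260} (2011), 2387--2406.

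\bibitem{Ag} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton Univ. Press, 1982.

\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, {\em The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. {\bf 79} (1981), 167--180.

\bibitem{Ch} M. Christ, {\em On the $\bar\partial$ equation in weighted $L^2$ norms in $\C^1$}, J. Geom. Anal. {\bf 1} (1991), 193--230.

\bibitem{DLN} S. Di Marino, M. Lewin and L. Nenna, {\em Ground state energy is not always convex in the number of electrons}, arXiv:2409.08632.

\bibitem{Dinh} V. D. Dinh, {\em Existence and stability of standing waves for nonlinear Schr\"odinger equations with a critical rotational speed}, arXiv:2201.02682.

\bibitem{DNR} V. D. Dinh, D.-T. Nguyen and N. Rougerie, {\em Blowup of two-dimensional attractive Bose-Einstein condensates at the critical rotational speed}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 41} (2024), 1055--1081.

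\bibitem{EL} M. J. Esteban and P.-L. Lions, {\em Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in: Partial Differential Equations and the Calculus of Variations I, Birkh\"auser, Boston, 1989, 401--449.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Gou} T. Gou, {\em Ground states to rotating Bose-Einstein condensates with repulsive perturbation in $\R^2$}, arXiv:2612.49623.

\bibitem{GLP} Y. Guo, Y. Luo and S. Peng, {\em Existence and asymptotic behavior of ground states for rotating Bose-Einstein condensates}, arXiv:2106.14369. (All statements and numbers quoted here refer to the arXiv text.)

\bibitem{GLY} Y. Guo, Y. Luo and W. Yang, {\em The nonexistence of vortices for rotating Bose-Einstein condensates with attractive interactions}, Arch. Rational Mech. Anal. {\bf 238} (2020), 1231--1281.

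\bibitem{Ke} J. B. Keller, {\em On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. {\bf 10} (1957), 503--510.

\bibitem{K} M. K. Kwong, {\em Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^N$}, Arch. Rational Mech. Anal. {\bf 105} (1989), 243--266.

\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, {\em Blow-up profile of rotating 2D focusing Bose gases}, in: Macroscopic Limits of Quantum Systems, Springer, 2018.

\bibitem{Lieb} E. H. Lieb, {\em Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A {\bf 29} (1984), 3018--3028.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Lions} P.-L. Lions, {\em Solutions of Hartree-Fock equations for Coulomb systems}, Comm. Math. Phys. {\bf 109} (1987), 33--97.

\bibitem{LP} W. A. Little and R. D. Parks, {\em Observation of quantum periodicity in the transition temperature of a superconducting cylinder}, Phys. Rev. Lett. {\bf 9} (1962), 9--12.

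\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics II, Academic Press, New York, 1975.

\bibitem{S} R. Seiringer, {\em Gross-Pitaevskii theory of the rotating Bose gas}, Comm. Math. Phys. {\bf 229} (2002), 491--509.

\bibitem{We} M. I. Weinstein, {\em Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. {\bf 87} (1983), 567--576.

\end{thebibliography}
\end{document}
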